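\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\bf\Large Exact bounds for a problem of Gallai\\ and a counterexample to a conjecture of Su}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $n>k\geq 4$, an $n$-vertex $k$-critical graph has at most $n-k+1$ cliques of size $k-1$, unless $n-k$ is even and the graph belongs to an explicit family.
This sharpens theorems of Gao and Ma and of Wang, and determines the maximum number of such cliques for all $n$ and $k$.
We also disprove Su's conjecture that every non-complete $k$-critical graph has an edge lying in at most one clique of size $k-1$.
\end{abstract}

\section{Introduction}

A graph is {\it $k$-critical} if it has no proper coloring with $k-1$ colors, while each of its proper subgraphs has one.
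The study of these graphs goes back to Dirac~\cite{D52}.

We write $t_\ell(G)$ for the number of $\ell$-vertex cliques in a graph $G$.
Gallai (see \cite[Section~5.9]{JT95}) conjectured that $t_{k-1}(G)\leq n$ whenever $G$ is $k$-critical and has $n$ vertices.
Stiebitz~\cite{S87} proved this for $k=4$, and Abbott and Zhou~\cite{AZ92} proved it for all $k$.
Let $W(\ell,k-3)$ be the join of a cycle of length $\ell\geq 3$ and a clique of size $k-3$.
For odd $\ell\geq 5$, this graph is $k$-critical and has $\ell=n-k+3$ cliques of size $k-1$.
Abbott and Zhou asked whether any non-complete $k$-critical graph has more.
After partial results of Su~\cite{Su95} and of K\'ezdy and Snevily~\cite{KS97}, Gao and Ma~\cite{GM23} showed that none does, and Wang~\cite{W26} recently settled the case of equality.

\begin{thm}[Gao and Ma~\cite{GM23}; Wang~\cite{W26}]\label{thm:known}
If $G$ is a $k$-critical graph on $n>k\geq 4$ vertices, then $t_{k-1}(G)\leq n-k+3$.
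Equality holds only if $n-k$ is even and $G\cong W(n-k+3,k-3)$.
\end{thm}

When $n-k$ is odd, this gives the bound $n-k+2$ and leaves the maximum undetermined.
The only better bound we know of is for planar graphs with $k=4$.

\begin{thm}[G. Zhou~\cite{Z26}]\label{thm:planar}
If $G$ is a planar $4$-critical graph of odd order $n\geq 7$, then $t_3(G)\leq n-3$.
\end{thm}

In this paper we find all $k$-critical graphs with more than $n-k+1$ cliques of size $k-1$.
They arise from the following variant of the construction of Haj\'os~\cite{H61}.
Let $k\geq 4$ and $m\geq 2$.
Take sets $R_1,\dots,R_m$ of size $k-2$ such that, for $1\leq j<m$, the set $R_{j+1}\setminus R_j$ is nonempty and disjoint from $R_1\cup\dots\cup R_j$.
Take $m+1$ further vertices $z_0,\dots,z_m$, turn each of the $2m$ sets
\begin{equation}\label{equ:list}
R_1\cup\{z_0\},\ R_1\cup\{z_1\},\ R_2\cup\{z_1\},\ R_2\cup\{z_2\},\ \dots,\ R_m\cup\{z_{m-1}\},\ R_m\cup\{z_m\}
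\end{equation}
into a clique, and add the edge $z_0z_m$.
We call the resulting graph a {\it $k$-necklace}, and we call it {\it tight} if $|R_{j+1}\setminus R_j|=1$ for all $1\leq j<m$.
A tight $k$-necklace has $k+2m-2$ vertices.
If all the sets $R_j$ share $k-3$ vertices, we obtain $W(2m+1,k-3)$. For every $m\geq 3$ there are other tight $k$-necklaces as well.

\begin{thm}\label{main}
Let $G$ be a $k$-critical graph on $n>k\geq 4$ vertices. Then
$$t_{k-1}(G)\leq n-k+1$$
unless $G$ is a tight $k$-necklace.
Conversely, every tight $k$-necklace on $n$ vertices is $k$-critical and has exactly $n-k+2$ cliques of size $k-1$, except for $W(n-k+3,k-3)$, which has $n-k+3$.
\end{thm}

This contains Theorems~\ref{thm:known} and~\ref{thm:planar}, and it gives the exact extremal function.

\begin{cor}\label{cor:exact}
For $k\geq 4$ and $n\geq k+2$, the maximum of $t_{k-1}(G)$ over all $k$-critical graphs $G$ on $n$ vertices is $n-k+3$ if $n-k$ is even, and $n-k+1$ if $n-k$ is odd.
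\end{cor}

Our second result concerns the following conjecture.
Su showed that it would imply the bound $n-k+3$ and verified it for $4\leq k\leq 7$; see~\cite{GM23}, where it is recorded as open.

\medskip

\noindent{\bf Conjecture.} (Su~\cite{Su95})
In every non-complete $k$-critical graph, some edge lies in at most one clique of size $k-1$.

\medskip

We show that the conjecture is false, and that it stays false when ``one'' is replaced by any constant.

\begin{thm}\label{thm:su}
For every $k\geq 273$, there is a non-complete $k$-critical graph in which each edge lies in at least two cliques of size $k-1$.
Moreover, if $d\geq 2$ and $k\geq 200d^5$, there is one in which each edge lies in at least $d$ such cliques.
\end{thm}

Theorem~\ref{main} is proved in Section~2 by the linear algebra method that Stiebitz~\cite{S87} brought to this problem, in the rational form used by Wang~\cite{W26}.
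The new ingredient is an inequality comparing a family of cliques with the subfamily through one vertex. It allows an induction that keeps track of equality.
Theorem~\ref{thm:su} is proved in Section~3, by gluing copies of a circular-arc graph along a projective plane.

\section{The proof of Theorem~\ref{main}}

We begin with notation and two known lemmas.
Throughout the paper, $q=k-1$.
Given a $k$-critical graph $G$, let $\cK$ be the family of vertex sets of its $q$-cliques.
For $\cF\subseteq\cK$, let $V(\cF)$ be the union of its members, let $\cF_v=\{T\in\cF: v\in T\}$, and put
$$\sigma(\cF)=|V(\cF)|-|\cF|.$$
Two $q$-cliques are {\it close} if they share exactly $q-1$ vertices.
A family is {\it linked} if any two of its members are joined by a sequence of members in which consecutive ones are close.

\begin{lem}[Stiebitz~\cite{S87}]\label{lem:Sti}
Let $k\geq 4$ and $\ell\geq 3$. If $W(\ell,k-3)$ is a subgraph of a $k$-critical graph $G$, then it is all of $G$, and $\ell$ is odd.
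\end{lem}

Given rational weights $(\lambda_T)_{T\in\cK}$, let $\Lambda$ be their sum.
Let $\lambda(v)$ and $\lambda(uv)$ be the total weight of the cliques containing the vertex $v$ and the edge $uv$, respectively.
Note that $\sum_v\lambda(v)=q\Lambda$.
The next lemma is essentially contained in the proof of \cite[Lemma~2.2]{W26}, and the count behind part (i) is from~\cite{GM23}.
We include the short proof.

\begin{lem}\label{lem:lin}
Let $G$ be $k$-critical and let $(\lambda_T)_{T\in\cK}$ be rational weights.

{\rm (i)} For each edge $uv$, there is a set $S\supseteq\{u,v\}$ spanning no edge other than $uv$ such that $\sum_{z\in S}\lambda(z)=\Lambda+\lambda(uv)$.

{\rm (ii)} If $\lambda(z)=0$ for every vertex $z$, then all the weights are zero.
\end{lem}

\begin{proof}
(i) In a proper $q$-coloring of $G-uv$, the vertices $u$ and $v$ lie in the same color class $S$.
A member of $\cK$ meets $S$ twice if it contains both $u$ and $v$, and once otherwise.
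The identity follows.

(ii) Here $\Lambda=0$, so (i) gives $\lambda(uv)=0$ for every edge $uv$.
Therefore the hypothesis remains true if we fix a vertex $v$ and reset to zero the weight of every clique avoiding $v$.
Do this in turn for all vertices of a clique $T\in\cK$.
Only the weight $\lambda_T$ survives, so it is zero.
\end{proof}

The following inequality is our main tool.

\begin{lem}\label{lem:star}
Let $G$ be $k$-critical, $\cF\subseteq\cK$ and $v\in V(\cF)$.
If $|V(\cF_v)|\neq q+1$, then $\sigma(\cF_v)\leq\sigma(\cF)$.
\end{lem}

\begin{proof}
Let $X=V(\cF_v)$.
It suffices to show that the incidence vectors of the sets $T\setminus X$, for $T\in\cF\setminus\cF_v$, are linearly independent over $\mathbb{Q}$, since then $|\cF|-|\cF_v|\leq |V(\cF)|-|X|$.

Take weights that vanish outside $\cF\setminus\cF_v$ and satisfy $\lambda(z)=0$ for all $z\notin X$.
Let $u\in X\setminus\{v\}$.
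No clique of nonzero weight contains $v$, so $\lambda(v)=\lambda(uv)=0$.
As $v$ is adjacent to all other vertices of $X$, the set $S$ given by Lemma~\ref{lem:lin}(i) for the edge $uv$ meets $X$ exactly in $\{u,v\}$.
Hence $\lambda(u)=\Lambda$.
Summing over all vertices gives $q\Lambda=(|X|-1)\Lambda$, and so $\Lambda=0$.
Thus $\lambda(z)=0$ for every vertex $z$, and all weights vanish by Lemma~\ref{lem:lin}(ii).
\end{proof}

The inequality in the next lemma was proved by Wang~\cite[Theorem~1.3]{W26} in a different way.
What we need is the statement about equality.

\begin{lem}\label{lem:linked}
Let $k\geq 4$ and let $G$ be a $k$-critical graph containing no $W(\ell,k-3)$.
Then every nonempty $\cF\subseteq\cK$ satisfies $\sigma(\cF)\geq q-1$, and if equality holds, then $\cF$ is linked.
\end{lem}

\begin{proof}
We use induction on $|\cF|$. Let $R$ be the intersection of all members of $\cF$.

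Suppose first that $|R|\geq q-2$; this includes the case $|\cF|=1$.
Fix $R'\subseteq R$ of size $q-2=k-3$.
The pairs $T\setminus R'$, for $T\in\cF$, are the edges of a graph on $V(\cF)\setminus R'$.
This graph is a forest, since a cycle in it would form a $W(\ell,k-3)$ with $R'$.
If it has $c$ components, then $\sigma(\cF)=q-2+c\geq q-1$.
If $c=1$, then $\cF$ is linked.

Now suppose that $|R|\leq q-3$.
For $v\in V(\cF)\setminus R$, the family $\cF_v$ is nonempty and smaller than $\cF$.
Call such a vertex $v$ {\it exceptional} if $|V(\cF_v)|=q+1$.
In that case $\cF_v$ consists of exactly two close cliques, because three $q$-cliques on $q+1$ vertices would form a $K_k=W(3,k-3)$.

We show that some vertex of $V(\cF)\setminus R$ is not exceptional.
Suppose that all are, and take $T\in\cF$.
Any vertex of $T\setminus R$ gives a member $T'$ close to $T$.
The vertex of $T\setminus T'$ is not in $R$, so it gives a member $T''\neq T'$ close to $T$.
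Then $|T\cap T'\cap T''|\geq q-2>|R|$.
So some vertex outside $R$ lies in three members of $\cF$, a contradiction.

For every non-exceptional $v\in V(\cF)\setminus R$, Lemma~\ref{lem:star} and induction give
$$\sigma(\cF)\geq\sigma(\cF_v)\geq q-1.$$
This proves the inequality.
Assume that $\sigma(\cF)=q-1$.
Then $\cF_v$ is linked for every $v\in V(\cF)\setminus R$: we have seen this for exceptional $v$, and otherwise it follows by induction from $\sigma(\cF_v)=q-1$.
If $\cF$ is not linked, split it into nonempty parts $\cF'$ and $\cF''$ so that no member of one is close to a member of the other.
Each $\cF_v$ with $v\notin R$ lies within one part, so $V(\cF')\cap V(\cF'')=R$.
By induction,
$$\sigma(\cF)=\sigma(\cF')+\sigma(\cF'')-|R|\geq 2(q-1)-(q-3)=q+1,$$
a contradiction.
\end{proof}

The last lemma supplies the extremal graphs.

\begin{lem}\label{lem:neck}
Every $k$-necklace is $k$-critical.
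\end{lem}

\begin{proof}
Let $G$ be a $k$-necklace and $H=G-z_0z_m$. Set $R_0=R_{m+1}=\emptyset$.
By definition, the indices $j$ for which $R_j$ contains a given vertex form an interval.
So $H$ has a proper $q$-coloring $\phi$ in which every $z_j$ has color $0$ and every $R_j$ uses the colors $1,\dots,q-1$.
In any proper $q$-coloring of $H$, the clique $R_j$ forces $z_{j-1}$ and $z_j$ to have the same color.
Hence $G$ is not $q$-colorable.
As $G$ has no isolated vertex, it remains to $q$-color $G-e$ for each edge $e$ of $H$.

Let $e=z_ju$ with $u\in R_{j+1}\setminus R_j$; the case $u\in R_j\setminus R_{j+1}$ is symmetric.
Interchange the colors $0$ and $\phi(u)$ on
$$Y=\{z_{j+1},\dots,z_m\}\cup R_{j+1}\cup\dots\cup R_m.$$
Every edge of $H$ leaving $Y$ either joins $z_j$ to $R_{j+1}$ or has an end in $R_j\cap R_{j+1}$, where neither of the two colors occurs.
So $e$ is the only monochromatic edge of $H$, and $z_0$ and $z_m$ now have different colors.

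Let $e=z_ju$ with $u\in R_j\cap R_{j+1}$.
Pick $u'\in R_{j+1}\setminus R_j$, color $G-z_ju'$ as above, and then recolor $z_j$ with $\phi(u)$.
The only neighbor of $z_j$ with this color is $u$, so we obtain a proper coloring of $G-e$.

Finally, let $e=uw$, where $\{u,w\}\subseteq R_j$ exactly for $a\leq j\leq b$.
Let $H'$ be the union of the cliques in \eqref{equ:list} built on $R_a,\dots,R_b$.
No other vertex of $H'$ has the color of $u$ or of $w$.
Recoloring $w$ with $\phi(u)$ and $z_b$ with $\phi(w)$ therefore gives a proper coloring of $H'-e$ in which $z_{a-1}$ and $z_b$ differ.
If $a>1$, the union of the cliques built on $R_1,\dots,R_{a-1}$ meets the rest of $H$ in the clique $\{z_{a-1}\}\cup(R_{a-1}\cap R_a)$, which does not contain $e$.
So we can color this union by $\phi$, with the colors permuted to agree on that clique.
If $b<m$, do the same at the other end.
Then $z_0$ has the color of $z_{a-1}$ and $z_m$ has the color of $z_b$, so $G-e$ is properly colored.
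\end{proof}

We can now prove the main theorem.

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $G$ be $k$-critical on $n>k$ vertices, and suppose that $t=t_q(G)\geq n-k+2=n-q+1$.
We show that $G$ is a tight $k$-necklace.
If $G$ contains some $W(\ell,k-3)$, this follows from Lemma~\ref{lem:Sti}.
Otherwise Lemma~\ref{lem:linked} gives
$$q-1\leq\sigma(\cK)\leq n-t\leq q-1.$$
Hence $V(\cK)=V(G)$, $n=q+t-1$, and $\cK$ is linked.

Order the members of $\cK$ as $T_1,\dots,T_t$ so that each $T_i$ with $i\geq 2$ is close to an earlier member, which we call its {\it parent}.
Each such $T_i$ has at most one vertex that has not appeared before.
As $n=q+t-1$, it has exactly one, namely the vertex missing from its parent.
Joining each clique to its parent thus gives a tree on $\cK$ in which the cliques containing any given vertex form a subtree.

Color $T_1$ with $q$ colors, and give each new vertex the color of the vertex it replaces in the parent.
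In the resulting coloring $\phi$ of $V(G)$, every member of $\cK$ uses all $q$ colors.
Since $G$ is not $q$-colorable, it has an edge $xy$ with $\phi(x)=\phi(y)$.
Let $A_1,\dots,A_s$ be a shortest path in the tree from a clique containing $x$ to a clique containing $y$. Then $s\geq 2$, and
\begin{equation}\label{equ:interval}
\mbox{for each vertex $v$, the indices $i$ with $v\in A_i$ form an interval.}
\end{equation}
Each $A_i$ has exactly one vertex of color $\phi(x)$.
Let $x=z_0,z_1,\dots,z_m=y$ be the distinct vertices that occur in this way, in order.
At the step where $z_j$ replaces $z_{j-1}$, the two consecutive cliques are $R_j\cup\{z_{j-1}\}$ and $R_j\cup\{z_j\}$, for a set $R_j$ of size $q-1$.

\medskip

\noindent{\bf Claim 1.} $G$ is the union of the cliques in \eqref{equ:list} and the edge $xy$. Moreover, $m\geq 2$ and $R_j\neq R_{j+1}$ for $1\leq j<m$.

\begin{proof}
In a proper $q$-coloring of these cliques, $z_0,\dots,z_m$ all receive the same color.
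So the cliques and the edge $xy$ form a subgraph that is not $q$-colorable, and this subgraph must be $G$.
(The planar case $k=4$ uses the same step; see \cite[Corollary~4.2]{Z26}.)
If $m=1$, then $G\cong K_k$, contrary to $n>k$.
If $R_j=R_{j+1}$, then this clique alone forces $z_{j-1}$ and $z_{j+1}$ to have the same color.
Then $G-z_j$ is not $q$-colorable, a contradiction.
\end{proof}

\noindent{\bf Claim 2.} The sequence $A_1,\dots,A_s$ is the sequence \eqref{equ:list}.

\begin{proof}
By Claim~1, the cliques in \eqref{equ:list} are distinct, and they occur on the path in the listed order.
We must show that every $A_i$ is one of them.
This holds for $A_1$ and $A_s$, which are the only cliques on the path containing $x$ and $y$, respectively.
For $1<i<s$, take $u\in A_i\setminus A_{i-1}$ and $w\in A_i\setminus A_{i+1}$, possibly with $u=w$.
By \eqref{equ:interval}, no other clique on the path contains $\{u,w\}$.
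Now $\{u,w\}$ is either a vertex of $G$ or an edge other than $xy$, so by Claim~1 it lies in a clique of \eqref{equ:list}.
That clique is $A_i$.
\end{proof}

By Claim~2, the cliques $R_j\cup\{z_j\}$ and $R_{j+1}\cup\{z_j\}$ are close, so $|R_{j+1}\setminus R_j|=1$.
By \eqref{equ:interval}, the vertex of $R_{j+1}\setminus R_j$ is not in $R_1\cup\dots\cup R_j$.
Together with Claim~1, this shows that $G$ is a tight $k$-necklace.

Conversely, a tight $k$-necklace $G$ on $n$ vertices is $k$-critical by Lemma~\ref{lem:neck}, and it contains the $2m=n-k+2$ cliques in \eqref{equ:list}.
Unless $G\cong W(n-k+3,k-3)$, Lemmas~\ref{lem:Sti} and~\ref{lem:linked} show that it has no more.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:exact}]
The upper bounds follow from Theorem~\ref{main}, since $n-k$ is even for a tight $k$-necklace.
For even $n-k$, the graph $W(n-k+3,k-3)$ attains the bound.
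For odd $n-k\geq 3$, let $m=(n-k+1)/2$, and take a $k$-necklace with $|R_2\setminus R_1|=2$ and $|R_{j+1}\setminus R_j|=1$ for $2\leq j<m$.
It has $k+2m-1=n$ vertices, is $k$-critical by Lemma~\ref{lem:neck}, and contains $2m=n-k+1$ cliques of size $k-1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:su}}

Call a graph $F$ an {\it $(a,r,d)$-gadget} if
\begin{itemize}
\item[(G1)] $F$ has a proper $a$-coloring in which any two color classes induce a forest, and
\item[(G2)] $F$ has $r$ distinct $a$-cliques $Q_1,\dots,Q_r$ that cover all its edges, and each vertex lies in at least $d$ of these cliques but not in all of them.
\end{itemize}
We will use (G1) through the following consequence:
\begin{equation}\label{equ:kempe}
\mbox{for each edge $uv$ of $F$, some proper $a$-coloring of $F-uv$ colors $u$ and $v$ alike.}
\end{equation}
To see this, delete $uv$ from the forest spanned by the color classes of $u$ and $v$, and interchange the two colors on the component of $v$.

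To build gadgets we need one known result.

\begin{lem}[Brualdi, Kiernan, Meyer and Schroeder~\cite{BKMS}]\label{lem:cms}
For $h\geq 2$, the edges of $K_{2h+1}$ can be ordered cyclically so that any $h-1$ consecutive edges form a matching.
\end{lem}

\begin{lem}\label{lem:gadget}
There is a $(3,9,2)$-gadget. For each $d\geq 3$, there is an $(a,r,d)$-gadget with $a=2d+3$ and $r=(2d+3)(d+1)$.
\end{lem}

\begin{proof}
Place $r$ points on a circle, leaving $r$ gaps between consecutive points.
Suppose that $D_1,\dots,D_a$ are pairwise intersecting sets of gaps whose union contains every gap.
Suppose also that cutting the circle at the gaps of any one $D_i$ partitions the points into arcs of size at least $d$ and at most $r/2$.
Let the vertices of $F$ be the pairs $(i,I)$, where $I$ is an arc of the $i$th partition.
Join two vertices if their arcs share a point, and give $(i,I)$ the color $i$.

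This coloring is proper.
Cutting at a gap of $D_i\cap D_j$ turns the $i$th and $j$th partitions into partitions of a line into intervals.
If these two color classes contained a cycle, take an interval on it whose right end is leftmost.
Both its neighbors on the cycle would contain that right end, although they belong to the same partition.
This proves (G1).

For each point $c$, the vertices whose arcs contain $c$ form an $a$-clique $Q_c$.
These cliques cover all edges, and each vertex lies in $Q_c$ for at least $d$ and at most $r/2$ points $c$.
Since every gap is used, some arc begins with $c$ and some arc ends with $c$.
Both have size at most $r/2$, so they share no other point.
Hence the cliques $Q_c$ are distinct, and (G2) holds.

It remains to choose the sets $D_i$.
For $(a,r,d)=(3,9,2)$, number the gaps $0,\dots,8$ in cyclic order and take
$$D_1=\{0,2,4,6\},\qquad D_2=\{0,3,5,7\},\qquad D_3=\{1,3,6,8\}.$$
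Each partition has arcs of sizes $2,2,2,3$.

For $d\geq 3$ we have $r=\binom a2$.
Label the gaps by the edges of $K_a$ in the order given by Lemma~\ref{lem:cms} with $h=d+1$, and let $D_i$ consist of the gaps whose label contains the vertex $i$.
These sets intersect pairwise and cover all gaps.
Each partition has $2d+2$ arcs, all of size at least $d$.
So every arc has size at most $r-(2d+1)d=4d+3\leq r/2$.
\end{proof}

\begin{lem}\label{lem:plane}
Let $F$ be an $(a,r,d)$-gadget with $d\geq 2$, let $p\geq r$ be a prime power, and let $k=a(p^2+p+1)$.
Then there is a non-complete $k$-critical graph in which each edge lies in at least $d$ cliques of size $q=k-1$.
\end{lem}

\begin{proof}
Take a projective plane of order $p$.
Its incidence graph is regular and bipartite, so there is a bijection $x\mapsto L_x$ from points to lines with $x\in L_x$.
For each point $x$, take a separate copy $F_x$ of $F$, and assign a set $F(x,L)\subseteq V(F_x)$ to each line $L$ through $x$ as follows.
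Put $F(x,L_x)=V(F_x)$.
To the other $p$ lines through $x$, assign the cliques $Q_1,\dots,Q_r$ of $F_x$, using each at least once.
For each line $L$, take a new clique $Z_L$ of size
$$ap^2-1=q-(p+1)a,$$
and add all edges between any two of the $p+2$ sets $Z_L$ and $F(x,L)$, $x\in L$.
Call the resulting graph $G$.
It has more than $k$ vertices and no isolated vertex.
Since two points lie on exactly one line,
\begin{equation}\label{equ:line}
\begin{gathered}
\mbox{if $x\neq y$ lie on the line $L$, then the edges between $F_x$ and $F_y$}\\
\mbox{are exactly those between $F(x,L)$ and $F(y,L)$.}
\end{gathered}
\end{equation}
Put $U_L=\bigcup_{x\in L}F(x,L)$ and $B_x=(U_{L_x}\cup Z_{L_x})\setminus V(F_x)$.
Then $B_x$ is a clique of size $q-a$, and it is completely joined to $F_x$.

\medskip

\noindent{\bf Claim 1.} Each edge of $G$ lies in at least $d$ cliques of size $q$.

\begin{proof}
Every edge of $F_y$ lies in some clique $F(y,L)$ with $L\neq L_y$, and this clique is contained in some $B_x$.
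Hence every edge of $G$ either lies inside some $B_x$ or joins some $B_x$ to $F_x$.
Consider the $r$ cliques of size $q$ obtained by adding to $B_x$ one of the cliques $Q_i$ of $F_x$.
An edge of the first kind lies in all of them, and an edge of the second kind lies in at least $d$ of them by (G2).
\end{proof}

\noindent{\bf Claim 2.} $G$ is not $q$-colorable.

\begin{proof}
In a proper $q$-coloring, the clique $B_x$ leaves only $a$ colors for $F_x$, and all of these appear on every set $F(x,L)$.
By \eqref{equ:line}, the color sets of different copies $F_x$ are disjoint.
This requires $a(p^2+p+1)=q+1$ colors.
\end{proof}

\noindent{\bf Claim 3.} $G-e$ is $q$-colorable for every edge $e$.

\begin{proof}
Let $G_0$ be the subgraph induced by all the copies $F_x$.
Choose pairwise disjoint sets $P_x$ of $a$ colors, and color each $F_x$ properly from $P_x$.
This colors $G_0$ properly with $q+1$ colors.
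In each case below we modify the coloring and then {\it merge} (that is, identify) two colors, leaving $q$.
The coloring extends to $Z_L$ whenever at most $(p+1)a$ colors appear on $U_L$.
This condition holds for all $L$ as long as each $F_x$ is colored from $P_x$, which is so in Cases 1 and 2.

\smallskip

{\it Case 1: $e$ joins $F(x,L)$ to $F(y,L)$, where $x\neq y$ and $L\notin\{L_x,L_y\}$.}
Merge the colors of the ends of $e$.
Both sets are cliques, so by \eqref{equ:line} the only monochromatic edge is $e$.

\smallskip

{\it Case 2: $e$ is an edge of $F_x$.}
Use \eqref{equ:kempe} to recolor $F_x-e$ from $P_x$ so that the ends of $e$ are alike.
Choose $L\neq L_x$ with $e\subseteq F(x,L)$.
Some color $\gamma\in P_x$ is now absent from $F(x,L)$.
Merge $\gamma$ with a color of $P_w$, where $w\in L\setminus\{x\}$.
By \eqref{equ:line}, this creates no monochromatic edge.

\smallskip

The other two cases use the following move.
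Let $v\in F(x,L')$ with $L'\neq L_x$, let $y\notin L'$ be a point, and let $\alpha\in P_y$.
Recolor $v$ with $\alpha$.
The old color $\gamma$ of $v$ is now absent from the clique $F(x,L')$.
Merge $\gamma$ with a color of $P_w$, where $w\in L'\setminus\{x\}$.
By \eqref{equ:line}, the merge creates no monochromatic edge, and it does not involve $\alpha$.
So after the move:
\begin{itemize}
\item every monochromatic edge of $G_0$ joins $v$ to a vertex of $F_y$ of color $\alpha$;
\item at most $(p+1)a$ colors appear on $U_L$ for each $L\neq L_x$, because $|F(x,L)|=a$ if $x\in L$;
\item the colors on $U_{L_x}$ come from $\{\alpha\}\cup\bigcup_{z\in L_x}P_z$.
\end{itemize}

{\it Case 3: $e=uv$ with $v\in V(F_x)$ and $u\in F(y,L_x)$, where $y\neq x$.}
Choose $L'\neq L_x$ with $v\in F(x,L')$, and note that $y\notin L'$.
Apply the move with $\alpha$ the color of $u$.
The neighbors of $v$ in $F_y$ form the clique $F(y,L_x)$, so $e$ is the only monochromatic edge.
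As $y\in L_x$, at most $(p+1)a$ colors appear on $U_{L_x}$, and the coloring extends to $G-e$.

\smallskip

{\it Case 4: $e=uu'$ with $u\in Z_{L_x}$.}
Let $v=u'$ if $u'\in V(F_x)$, and let $v$ be any vertex of $F_x$ otherwise.
By (G2), there are lines $L',L''\neq L_x$ through $x$ with $v\in F(x,L')$ and $v\notin F(x,L'')$.
Take $y\in L''\setminus\{x\}$, so that $y\notin L'\cup L_x$, and apply the move with any $\alpha\in P_y$.
By \eqref{equ:line}, $v$ has no neighbor in $F_y$, so $G_0$ is properly colored.
At most $(p+1)a+1$ colors appear on $U_{L_x}$, so the coloring extends to $G-u$.

No other neighbor of $u$ has the color of $u'$.
Indeed, if $u'\in B_x$, then $u'$ is adjacent to all other neighbors of $u$.
If $u'=v$, then $u'$ is the only vertex of $U_{L_x}$ with color $\alpha$, and it is adjacent to all of $Z_{L_x}$.
Giving $u$ the color of $u'$ completes a proper coloring of $G-e$.

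The four cases cover all edges of $G$.
\end{proof}

By Claims 2 and 3, $G$ is $k$-critical, and the lemma follows from Claim~1.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:su}]
Let $G$ be a non-complete $k$-critical graph with each edge, and hence each vertex, in at least $d$ cliques of size $k-1$.
Adding a vertex adjacent to all of $G$ gives a non-complete $(k+1)$-critical graph with each edge in at least $d$ cliques of size $k$.
So for each $d$ it suffices to treat one value of $k$ not exceeding the stated threshold.

For $d=2$, apply Lemma~\ref{lem:plane} to the $(3,9,2)$-gadget with $p=9$. This gives $k=3\cdot 91=273$.
For $d\geq 3$, the gadget of Lemma~\ref{lem:gadget} has $a\leq 3d$ and $r\leq 4d^2$.
By Bertrand's postulate, there is a prime $p$ with $r\leq p\leq 8d^2$.
Lemma~\ref{lem:plane} then gives $k\leq 3d(64d^4+8d^2+1)\leq 200d^5$.
\end{proof}

\medskip

When $n-k$ is odd, Corollary~\ref{cor:exact} gives the maximum but does not describe the graphs attaining it.
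These need not be necklaces, as the planar examples in~\cite{Z26} with two or three edges in no triangle show.
A classification would require an analogue of Lemma~\ref{lem:linked} for families with $\sigma(\cF)=q$.

The smallest $k$ for which Su's conjecture fails lies between $8$ and $273$.
More generally, let $d(k)$ be the largest $d$ such that some non-complete $k$-critical graph has each edge in at least $d$ cliques of size $k-1$.
Theorem~\ref{thm:su} gives $d(k)=\Omega(k^{1/5})$, while the argument in~\cite{GM23} gives $d(k)\leq k-3$.
We do not know the order of growth of $d(k)$.

\end{document}
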